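\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\mathcal O}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[$B$-orbit closures in quasi-split spherical varieties]
{Geometry of $B$-orbit closures in quasi-split spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

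\begin{abstract}
Let $X$ be a projective embedding of a quasi-split spherical homogeneous
space $G/H$, and let $Z$ be the closure in $X$ of a Borel orbit of maximal
rank in $G/H$. We prove that $Z$ is globally $F$-regular in odd
characteristic, and of Fano type in characteristic zero. For toroidal $X$
the same holds for the orbits of maximal rank in every $G$-orbit. For
embeddings of reductive groups the proof works in all positive
characteristics and also covers all projected Richardson varieties. This
extends the theorem of He and Thomsen on $B\times B$-orbit closures.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field
$k$, with Borel subgroup $B$. A homogeneous space $G/H$ is \emph{spherical}
if it has an open $B$-orbit. We call it \emph{quasi-split} if the stabilizer
in $B$ of a point of this orbit is a smooth subgroup of a torus. In
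characteristic zero this just says that no parabolic subgroup larger than $B$
preserves the open $B$-orbit. A reductive group, under left and right
translation, is quasi-split. So are the symmetric spaces attached to
quasi-split real forms, such as $GL_{2n}/(GL_n\times GL_n)$ and
$GL_{2n+1}/(GL_{n+1}\times GL_n)$. In characteristic zero, so is every
spherical $G/H$ with $H$ inside a Borel subgroup. We study the $B$-orbit
closures $Z$ in embeddings of such spaces which have \emph{maximal rank}.
This means that the weights of the rational $B$-eigenfunctions on $Z$ and on
$GZ$ form lattices of the same rank. In a toroidal embedding of a reductive
group every Borel orbit closure has this property.

He and Thomsen \cite[Thm.~8.1]{HT1} proved that all $B\times B$-orbit
closures in projective embeddings of reductive groups are globally
$F$-regular, building on \cite{BP,BT,LRT}. For other spherical varieties,
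Frobenius splittings compatible with the $G$-orbit closures were constructed
in \cite{BI,DS,T2}, but $B$-orbit closures need not even be normal
\cite{B1}. Brion \cite{B2} showed that a multiplicity-free $Z$ containing no
$G$-orbit is normal and Cohen--Macaulay if $GZ$ is, and Larson \cite{L}
showed that multiplicity-free subvarieties of flag varieties are
$F$-rational. These properties do not imply the existence of a Frobenius
splitting. For reductive $H$, global $F$-regularity of certain $H$-orbit
closures in $G/B$ was obtained in \cite{HT2} under a dominance condition.
Recently Bao and Song \cite{BS} proved global $F$-regularity for a different
family in embeddings of symmetric spaces, the closures of double Bruhat cells.

Global $F$-regularity \cite{S} implies that a projective variety and its
section rings are normal and Cohen--Macaulay, and that nef line bundles have
no higher cohomology. We prove it, in odd characteristic, for the closure of
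every $B$-orbit of maximal rank of a quasi-split space in every projective
embedding (Theorem~\ref{main}). The theorem also covers the orbits of maximal
rank in the boundary of a toroidal embedding, and their images in other
embeddings. In characteristic $2$ it holds under a parity condition which
reductive groups satisfy, so it contains the theorem of He and Thomsen.

There are two further results. For group embeddings we prove global
$F$-regularity of all projected Richardson varieties
(Corollary~\ref{group}). Perrin \cite{P} had shown that they are normal, and
those meeting the group are treated in \cite{BS}. In characteristic zero we
show that the orbit closures of Theorem~\ref{main} are of Fano type
(Theorem~\ref{char0}). We do not know whether Theorem~\ref{main} holds for
spherical spaces which are not quasi-split. We do show that the Frobenius
splitting behind it need not exist for them (Remark~\ref{limits}).

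As in \cite{HT1}, orbit closures are built from smaller ones by means of
minimal parabolic subgroups. There the starting point is a large Schubert
variety, found from an explicit description of the orbits. Here we use no such
description. We show instead that, for a splitting coming from the Steinberg
module, the compatibly split subvarieties over a given $G$-orbit closure are
all built from a smallest one, and that minimality forces this one to be
$F$-regular. Splittings built from the Steinberg module go back to Mathieu
and to Lauritzen and Thomsen (see \cite[Ch.~2, 4]{BK}), and to \cite{BP} for
group compactifications. Our proof of normality is Brion's argument from
\cite{B2}.

Section 2 fixes notation, and Section 3 collects facts on Frobenius splitting.
Section 4 contains the criterion for strong $F$-regularity
(Proposition~\ref{criterion}) on which the paper rests. Section 5 deals with
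toroidal embeddings and with ranks. In Section 6 we construct a splitting
compatible with all orbit closures of maximal rank. The main theorem is proved
in Section 7, and Section 8 treats characteristic zero.

\section{Notation}

Varieties are irreducible and subvarieties are closed. We fix a maximal torus
$T\subset B$ and write $B=TU$, with opposite Borel subgroup $B^-=TU^-$. The
half sum of the positive roots is $\rho$, the longest element of the Weyl
group is $w_0$, and $P_\alpha\supset B$ is the minimal parabolic subgroup of a
simple root $\alpha$. After replacing $G$ by a central extension by a torus,
we assume that its derived group $G'$ is simply connected. Then every line
bundle on a normal $G$-variety can be linearized.

An \emph{embedding} of a spherical space $G/H$ is a normal $G$-variety $X$
with open orbit $G/H$. It has finitely many $B$-orbits \cite{K2}. The
\emph{colours} of $X$ are the $B$-stable prime divisors which meet $G/H$. All
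other $B$-stable prime divisors are $G$-stable. The embedding is
\emph{toroidal} if no colour contains a $G$-orbit. The \emph{rank} $\rk Y$ of
$Y=\overline{By}$ is the rank of the lattice of weights of $B$-eigenvectors
in $k(Y)$. It equals $\dim T$ minus the dimension of a maximal torus of $B_y$.
We say that $Y$ has \emph{maximal rank} if $\rk Y=\rk GY$.

Except in Remark~\ref{limits}, $G/H$ is quasi-split. Thus there is a point
$x$ with $Bx$ open whose scheme-theoretic stabilizer $B_x$ is a smooth
subgroup of $T$. Put $A=T/B_x$, so that $Bx\simeq U\times A$. Take a basis of
$\Lie U$, together with elements of $\Lie T$ lifting a basis of $\Lie A$. The
wedge product of the corresponding vector fields is a section $\kappa$ of
$\omega^{-1}$ on the smooth locus of any embedding $X$. On $U\times A$ it is
inverse to the product of invariant volume forms on the two factors. Hence it
is a $B$-eigenvector of weight $2\rho$. It vanishes along each $B$-stable
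prime divisor, because all the vector fields are tangent to that divisor. Let
$m_D\ge1$ be its order along a colour $D$, and put
$$\cd=\sum_D m_DD .$$
When $k$ has characteristic $p>0$ we will assume:
\begin{equation}\label{even}
p \text{ is odd, or all } m_D \text{ are even.}
\end{equation}

A reductive group, as a homogeneous space under left and right translation,
is quasi-split with $x=\dot w_0$. All its $m_D$ equal $2$
\cite[Prop.~6.2.6]{BK}, so \eqref{even} holds for every $p$. If $p\neq2$ and
$\iota$ is an involution of $G$ with $\iota(B)=B^-$, then $G/G^\iota$ is
quasi-split with $B_x=T^\iota$.

\section{Generalities on Frobenius splitting}

In Sections 3, 4, 6 and 7 the characteristic is $p>0$, and $F$ is the absolute
Frobenius morphism.

\subsection{Splittings and their centres}

Let $\cn$ be a line bundle on a variety $Z$. A \emph{stable $\cn$-splitting}
is an $\co_Z$-linear map $\phi:F^e_*\cn\to\co_Z$, $e\ge1$, which sends some
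global section to $1$. For $e=1$ we omit the word stable. A closed subscheme
with ideal $\ci$ is \emph{compatible} if $\phi(F^e_*(\ci\cn))\subset\ci$. A
compatible subvariety will be called a \emph{centre} of $\phi$.

The following facts are standard, see \cite[Ch.~1]{BK} and
\cite[Sect.~3]{HT2}. Compatible subschemes are reduced, and their
intersections, finite unions and components are compatible. The map $\phi$
restricts to each centre. Whether a subvariety is a centre can be tested on
any open set which meets it. An $\cn$-splitting has iterates
$$\phi^e:F^e_*\cn^{n_e}\to\co_Z,\qquad n_e=1+p+\dots+p^{e-1},$$
which are stable splittings compatible with all centres of $\phi$.

For $Z$ normal, maps $\phi:F_*\cn\to\co_Z$ correspond to sections of
$\omega^{1-p}\otimes\cn^{-1}$ on the smooth locus. We write $\dv\phi$ for the
divisor of this section. It determines the centres. A prime divisor is a
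centre if and only if its multiplicity in $\dv\phi$ is at least $p-1$. If $Z$
is smooth, every proper centre lies in the support of $\dv\phi$.

\begin{lem}\label{along}
Let $\phi$ be an $\cn$-splitting of a normal variety $Z$, and let $E$ be an
effective Cartier divisor with compatible support. For $e\gg0$ the map
$\phi^e$ extends to a stable $\cn^{n_e}(E)$-splitting. Each centre of $\phi$
not contained in $E$ is a centre of the extension.
\end{lem}

\begin{proof}
Let $t$ be a uniformizer of the local ring at a component of $E$, and
trivialize $\cn$ there. For $r$ in this ring we have
$t\,\phi^e(t^{1-p^e}r)=\phi^e(tr)\in(t)$. So $\phi^e$ takes regular values on
sections with a pole of order less than $p^e$. As $Z$ is normal, the first
claim follows. The second can be tested on $Z\setminus E$.
\end{proof}

\subsection{Strong and global $F$-regularity}

A variety is \emph{strongly $F$-regular} if, for each of its local rings $R$
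and each nonzero $c\in R$, some $R$-linear map $F^e_*R\to R$ sends $c$ to $1$.
Such a variety is normal and Cohen--Macaulay, and $Z$ is strongly $F$-regular
if and only if $Z\times\mathbb A^1$ is \cite{HH}. A normal quasi-projective
variety $Z$ is \emph{globally $F$-regular} if for each effective Cartier
divisor $D$ some map $\co_Z\to F^e_*\co_Z(D)$, given by the canonical section,
splits. This implies strong $F$-regularity, and is equivalent to it for affine
$Z$.

\begin{prop}\label{facts}
Let $f:Z\to X$ be a projective morphism of quasi-projective varieties.
\begin{enumerate}
\item Suppose that $X$ is affine, and that $Z$ is strongly $F$-regular and has
a stable $\ca$-splitting with $\ca$ ample. Then $Z$ is globally $F$-regular.
\item If $Z$ is globally $F$-regular and $f_*\co_Z=\co_{f(Z)}$, then $f(Z)$ is
globally $F$-regular.
\item Suppose that $X$ is projective and $f_*\co_Z=\co_{f(Z)}$. If $Z'$ is a
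centre of a stable $\ca$-splitting of $Z$ with $\ca$ ample, then
$f_*\co_{Z'}=\co_{f(Z')}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), $Z$ is stably split along a divisor with affine complement, so
\cite[Thm.~3.9]{SS} applies (\cite[Thm.~3.10]{S} if $X$ is a point). For (2),
push forward a splitting along $f^*D$, as in \cite[Lem.~1.2]{LRT}.

For (3), compare \cite[Lem.~3.6]{HT2}. Let $\cm$ be the pull-back of an ample
line bundle on $X$. Iterating the splitting makes $\ci_{Z'}\otimes\cm$ a
direct summand of $F^e_*(\ci_{Z'}\otimes\cm^{p^e}\otimes\ca^{n})$ with $n$
arbitrarily large. By Fujita's vanishing theorem,
$H^1(Z,\ci_{Z'}\otimes\cm)=0$. Thus $H^0(Z,\cm)\to H^0(Z',\cm)$ is onto for
all such $\cm$. Hence $f_*\co_Z\to f_*\co_{Z'}$ is onto, which proves (3).
\end{proof}

\begin{lem}\label{minimal}
In the situation of Lemma~\ref{along}, assume that every proper centre is
contained in $E$. Then $Z$ is strongly $F$-regular.
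\end{lem}

\begin{proof}
We may assume that $Z=\operatorname{Spec}R$, that $\cn$ is trivial and that
$E$ has an equation $g$. Let $0\ne c\in R$. The ideal
$J=\sum_{e\ge0}\phi^e(cR)$ is nonzero and compatible. So it is radical, and
the components of its zero set are proper centres. Hence $g\in J$. By
Lemma~\ref{along} there is a map $\psi:F^{e'}_*R\to R$ with $\psi(g)=1$. Thus
$\sum_e\psi\phi^e(cR)=R$. In any local ring of $R$ one of the summands is the
unit ideal, which gives a map sending $c$ to $1$.
\end{proof}

\section{A criterion for strong $F$-regularity}

Let $\cf$ be the full flag variety of a connected reductive group; later this
group will be $G$ or $G\times G$. Let $X$ be any variety. Each simple root
$\alpha$ gives a Zariski locally trivial $\mathbb P^1$-fibration of $\cf$, and
hence one of $\cf\times X$, which we denote by $\pi_\alpha$. Let $\cs$ be the
line bundle on $\cf$ of degree $p-1$ on the fibres of all these fibrations. It
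is ample, and $\cs^2\simeq\omega_\cf^{1-p}$.

Throughout this section $\cm$ is a line bundle on $X$, and $\phi$ is an
$(\cs\boxtimes\cm)$-splitting of $\cf\times X$. For a subvariety
$Z\subset\cf\times X$ put
$$Z^\alpha=\pi_\alpha^{-1}\pi_\alpha(Z).$$
We refer to $Z\mapsto Z^\alpha$ as \emph{raising}. If $Z$ has image $X_1$ in
$X$, then raising it along a reduced word for $w_0$ gives $\cf\times X_1$.

\begin{lem}\label{rankone}
Let $Z$ be a centre of $\phi$.
\begin{enumerate}
\item $Z^\alpha$ is a centre.
\item Let $Z_i$ be the components of the divisor of $\phi|_{Z^\alpha}$ (on the
smooth locus) which dominate $\pi_\alpha(Z)$. Let $m_i$ be their
multiplicities and $d_i$ their degrees over $\pi_\alpha(Z)$. Then
$\sum m_id_i=p-1$.
\item Besides $Z^\alpha$, at most one centre has image $\pi_\alpha(Z)$. If it
exists, it maps birationally onto $\pi_\alpha(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
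Locally $\pi_\alpha$ is the projection
$\mathbb P^1\times\operatorname{Spec}R\to\operatorname{Spec}R$, and the line
bundle is $\co(p-1)$. Let $t$ be a coordinate on $\mathbb P^1$, and let
$J\subset R$ be the ideal of $\pi_\alpha(Z)$. For $r\in J$ and $0\le i<p$, the
element $t^ir$ is a global section of $\co(p-1)$ vanishing on $Z$. So
$\phi(t^ir)$ is a global function vanishing on $Z$, that is, an element of
$J$. Therefore $\phi(t^{pj+i}r)=t^j\phi(t^ir)\in J[t]$ for all $j\ge0$. This
proves (1).

On the generic fibre of $Z^\alpha\to\pi_\alpha(Z)$, the line bundle
$\omega^{1-p}\otimes(\cs\boxtimes\cm)^{-1}$ has degree $2(p-1)-(p-1)$. This
proves (2). A centre as in (3) is one of the $Z_i$, with $m_i\ge p-1$. So it
is the only one, and $d_i=1$.
\end{proof}

\begin{lem}\label{smallest}
Let $Z$ be a centre with image $X_1$ in $X$. There is a centre $Z_0$ with
image $X_1$ which is contained in every centre with image $X_1$, and $Z$ is
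obtained from $Z_0$ by successive raisings.
\end{lem}

\begin{proof}
For a centre $C$, let $C_\alpha$ be the smallest centre with image
$\pi_\alpha(C)$. It exists by Lemma~\ref{rankone}(3), and either $C=C_\alpha$
or $C=(C_\alpha)^\alpha$. For centres $C$ and $C'$ we claim that
\begin{equation}\label{adjoint}
C\subset (C')^\alpha\quad\Longrightarrow\quad C_\alpha\subset C'.
\end{equation}
Indeed, $\pi_\alpha(C)\subset\pi_\alpha(C')$, so some component of
$C'\cap C^\alpha$ maps onto $\pi_\alpha(C)$. This component is a centre, and
so it contains $C_\alpha$.

Let $\alpha_1,\dots,\alpha_N$ be a reduced word for $w_0$, and put
$Z_0=(\cdots(Z_{\alpha_N})\cdots)_{\alpha_1}$. This centre has image $X_1$,
and $Z$ is obtained from it by raisings. If $Z'$ is any centre with image
$X_1$, then
$$Z\subset\cf\times X_1=(\cdots((Z')^{\alpha_1})\cdots)^{\alpha_N}.$$
Applying \eqref{adjoint} $N$ times gives $Z_0\subset Z'$.
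\end{proof}

\begin{prop}\label{criterion}
Assume that $X$ is normal. Let $E$ be an effective Cartier divisor on $X$, and
let $\Omega\subset\cf\times X$ be an open subset, such that
\begin{enumerate}
\item the support of $\cf\times E$ is compatible with $\phi$;
\item $\Omega$ meets $\cf\times\{x\}$ for every $x\in X$;
\item every proper centre which meets $\Omega$ lies in $\cf\times E$.
\end{enumerate}
Then every centre not contained in $\cf\times E$ is strongly $F$-regular.
\end{prop}

\begin{proof}
We may assume that $X$ is affine, so that $\cs\boxtimes\cm$ is ample. If a
centre has image $X_1\ne X$, then $\cf\times X_1$ is a proper centre by
Lemma~\ref{rankone}(1). It meets $\Omega$, so $X_1\subset E$. The centres in
the statement are therefore those which map onto $X$. Let $Z$ be one of them.

We first show that $Z$ is normal, by induction on its codimension, following
\cite[Sect.~3]{B2}. We may assume $Z\neq\cf\times X$. Then $Z$ misses
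$\Omega$, so it contains no fibre $\cf\times\{x\}$. Let $\nu:Z^\nu\to Z$ be
the normalization and put $\cg=\nu_*\co_{Z^\nu}/\co_Z$. Suppose that
$\cg\ne0$, and let $C$ be a component of its support. As $C$ contains no fibre
$\cf\times\{x\}$, there is an $\alpha$ with $C^\alpha\ne C$. Write
$\pi=\pi_\alpha$. We have $Z^\alpha\ne Z$, since otherwise the non-normal
locus of $Z$, and each of its components, would be a union of fibres of $\pi$.
By induction $Z^\alpha$ is normal, hence so is $\pi(Z)$. By
Lemma~\ref{rankone}(3) and Zariski's main theorem,
$$\pi_*\co_Z=\pi_*\nu_*\co_{Z^\nu}=\co_{\pi(Z)}.$$
The fibres of $\pi$ are curves, so $R^1\pi_*\co_Z$ is a quotient of
$R^1\pi_*\co_{\cf\times X}=0$. It follows that $\pi_*\cg=0$. On the other
hand, the sections of $\cg$ supported in $C$ form a subsheaf with support $C$.
Its direct image is nonzero, because $C\to\pi(C)$ is generically finite. This
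contradiction proves that $Z$ is normal.

Next let $Z_0$ be the smallest centre mapping onto $X$. It is normal, and all
its proper centres lie in the pull-back of $E$. So it is strongly $F$-regular
by Lemma~\ref{minimal}.

By Lemma~\ref{smallest}, it remains to show that if $Z$ is strongly
$F$-regular and $Z^\alpha\ne Z$, then $Z^\alpha$ is strongly $F$-regular. By
Proposition~\ref{facts}(1), $Z$ is globally $F$-regular. It maps birationally
onto $\pi_\alpha(Z)$, which is normal because $Z^\alpha$ is. By
Proposition~\ref{facts}(2), $\pi_\alpha(Z)$ is strongly $F$-regular. Hence so
is the $\mathbb P^1$-bundle $Z^\alpha$ over it.
\end{proof}

\section{Orbit closures in toroidal embeddings}

The results of this section are standard and hold in any characteristic.

\subsection{Toroidal embeddings}\label{toroidal}

The $G$-translates of a colour $D$ span a finite-dimensional linear system. On
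a toroidal embedding it has no base points, so $D$ is Cartier and globally
generated there. In particular the system defines an equivariant morphism
from $G/H$ to a projective space $\mathbb P_D$.

Given a projective embedding $X$, let $X'$ be the normalization of the closure
of $G/H$ in $X\times\prod_D\mathbb P_D$. This is a projective toroidal
embedding. The birational morphism $X'\to X$ is an isomorphism over every
$G$-stable toroidal open subset of $X$.

\begin{lem}\label{boundary}
Let $X$ be a projective toroidal embedding and $X_1$ a $G$-stable subvariety.
There is a $G$-stable effective Cartier divisor $E$ on $X$ such that
$X_1\setminus E$ is the open $G$-orbit of $X_1$, and $E+m\cd$ is ample for
$m\gg0$.
\end{lem}

\begin{proof}
Embed $X$ equivariantly in a projective space. The homogeneous coordinate ring
of $X_1$ contains a homogeneous $B$-eigenvector of positive degree which
vanishes exactly off the open $B$-orbit of $X_1$. A $B$-eigenfunction on a
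closed $G$-stable subset of an affine $G$-variety has a power which extends to
a $B$-eigenfunction on the whole variety \cite[Thm.~1.1]{K1}. Apply this to
$G\times\mathbb G_m$ acting on the cone over $X$. We obtain an ample effective
divisor $E+\sum a_DD$ on $X$, with $E$ stable under $G$, which meets $X_1$ in
the complement of its open $B$-orbit.

Since the colours are Cartier and globally generated, $E$ is Cartier and
$E+m\cd$ is ample for large $m$. A non-open $G$-orbit of $X_1$ lies in
$E+\sum a_DD$ but in no colour, so it lies in $E$. The open $G$-orbit is not
contained in $E$, so it misses $E$.
\end{proof}

\subsection{$B$-orbit closures of maximal rank}

The next lemma is part of Knop's analysis in \cite{K2}; see also \cite{B1}.

\begin{lem}\label{typeU}
Let $Y$ be a $B$-orbit closure in an embedding, and let $P=P_\alpha$ satisfy
$PY\ne Y$. Then $\rk Y\le\rk PY$. If equality holds, then $Y$ is the only
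$B$-orbit closure $Y'\ne PY$ with $PY'=PY$, and $P\times_BY\to PY$ is
generically bijective.
\end{lem}

\begin{proof}
Write $Y=\overline{By}$. Let $\Gamma\subset PGL_2$ be the group of
automorphisms of $P/B\simeq\mathbb P^1$ induced by the reduced stabilizer
$P_y$. The $B$-orbits in the open subset $Py$ of $PY$ correspond to the
$\Gamma$-orbits in $P/B$, by $Bg^{-1}y\leftrightarrow\Gamma\cdot gB$. The rank
of such a $B$-orbit is a constant minus the dimension of a maximal torus of
$\Gamma_{gB}$. The group $\Gamma$ has finitely many orbits and is not
transitive, and $By$ corresponds to a finite orbit.

If $\Gamma^\circ$ is a torus, then $\rk PY=\rk Y+1$. Otherwise $\Gamma^\circ$
is a Borel subgroup of $PGL_2$ or its unipotent radical. Then the ranks agree,
and the $\Gamma$-orbits are one point and its complement. This point is the
fibre of $P\times_BY\to PY$ over $y$, and both assertions follow.
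\end{proof}

Thus $\rk Y\le\rk P_\alpha Y\le\rk GY$. If $Y$ has maximal rank, so does
$P_\alpha Y$.

\section{Frobenius splitting of $B$-orbit closures}

In this section $X$ is a projective toroidal embedding of $G/H$, and
\eqref{even} holds. Let $\cl=\co_X(\frac{p-1}{2}\cd)$, with canonical section
$s$. The section $\kappa^{p-1}/s^2$ defines a map
$$\tau:F_*\cl^2\to\co_X .$$
Its divisor is $G$-stable and contains each $G$-stable prime divisor with
multiplicity at least $p-1$. In particular $\tau$ is $G$-invariant up to
scalars, and $G'$-invariant.

It follows that $s$ is a highest weight vector for $G'$ of weight $(p-1)\rho$.
The Weyl module of this weight is the irreducible Steinberg module
\cite[II.3.18]{J}. So the translates of $s$ span a copy
$\St\subset H^0(X,\cl)$ of it. They generate $\cl$, because $X$ is toroidal.
Let $s_-$ be a lowest weight vector of $\St$, and put
$$\theta=\tau(s\,\cdot):F_*\cl\to\co_X,\qquad
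\sigma=\tau(ss_-\,\cdot):F_*\co_X\to\co_X .$$

\begin{prop}\label{splitting}
After rescaling $s_-$, the map $\sigma$ is a $B$-canonical Frobenius splitting
of $X$. Every $G$-stable subvariety of $X$ is a centre of $\tau$, and is
normal.
\end{prop}

\begin{proof}
Let $\delta$ be a product of the $(p-1)$-st powers of all root vectors
$e_\beta$ in the restricted enveloping algebra of $\Lie U$. It has the top
weight $2(p-1)\rho$, so $e_\beta\delta=0$ for all $\beta$. Over this algebra
$\St$ is free with generator $s_-$ \cite[II.3.18]{J}. Hence $\delta s_-=cs$
with $c\ne0$.

As an operator on $k[U]$, $\delta$ is $k[U]^p$-linear and commutes with right
translations. Its values are killed by all $e_\beta$, so they lie in $k[U]^p$.
Thus $h\mapsto(\delta h)^{1/p}$ corresponds to an invariant section of
$\omega_U^{1-p}$. This means that $\delta h=c'\Tr_U(h)^p$ for a constant $c'$,
where $\Tr_U$ is the map given by an invariant volume form.

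On $Bx=U\times A$ write $s_-/s=\sum_\chi h_\chi\chi$, where $h_\chi\in k[U]$
and $\chi$ runs over the characters of $A$. Since $\delta(s_-/s)=c$, the
function $\Tr_U(h_\chi)$ is a nonzero constant for trivial $\chi$, and is zero
otherwise. Up to a scalar, the map given by $\kappa^{p-1}$ sends $h\chi$ to
$\Tr_U(h)\chi^{1/p}$ if $\chi$ is a $p$-th power, and to $0$ if not. The image
of $s_-/s$ under this map is $\sigma(1)$. So $\sigma(1)$ is a nonzero
constant, which we scale to $1$.

The splitting $\sigma$ is a $T$-eigenvector, hence $T$-invariant. For a simple
root $\alpha$, the root subgroup $x_\alpha(z)$ fixes $\tau$ and $s$, and
$x_\alpha(z)s_-$ has degree $p-1$ in $z$. Thus $\sigma$ is $B$-canonical.

Let $X_1\ne X$ be a $G$-stable subvariety, and let $b:\widehat X\to X$ be its
normalized blow-up. This is again a toroidal embedding. The divisor $b^*\cd$
has no $G$-stable component, so the construction of $\tau$ on $\widehat X$
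gives an extension of $\tau$ to $b^*\cl^2$. It is compatible with each
$G$-stable prime divisor, and hence with $b^{-1}(X_1)_{\rm red}$. Therefore
$\tau$ sends local sections vanishing on $X_1$ to functions vanishing on
$X_1$. Finally, a $G$-orbit closure in a normal spherical variety is normal
whenever it is compatible with a $B$-canonical splitting
\cite[Sect.~2, Corollary]{T1}.
\end{proof}

So $\tau$ is an $\cl^2$-splitting and $\theta$ is an $\cl$-splitting. Centres
of $\tau$ are centres of $\theta$, and these are centres of $\sigma$.

\subsection{Passing to products with flag varieties}

Let $\cf=G/B$, and let $\Tr:F_*\cs^2\to\co_\cf$ be given by an isomorphism
$\cs^2\simeq\omega_\cf^{1-p}$. We have $H^0(\cf,\cs)\simeq\St^*$, and the
bilinear form $\Tr(vv')^p$ on this space is nondegenerate
\cite[Sect.~2.3]{BK}. The identity of $\St$ is a $G'$-invariant section
$\mathbf s$ of $\cs\boxtimes\cl$. Its restriction to $\{gB\}\times X$ is a
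nonzero multiple of $gs$. Let $\mathbf s_1,\mathbf s_2$ be its two pull-backs
to $\cf^2\times X$, and define
\begin{align*}
\phi_1&=(\Tr\boxtimes\tau)(\mathbf s\,\cdot):
F_*(\cs\boxtimes\cl)\to\co_{\cf\times X},\\
\phi_2&=(\Tr\boxtimes\Tr\boxtimes\tau)(\mathbf s_1\mathbf s_2\,\cdot):
F_*(\cs\boxtimes\cs\boxtimes\co_X)\to\co_{\cf^2\times X}.
\end{align*}
Both maps are $G$-invariant up to scalars.

Put $C_1=U^-$ and $C_2=U^-U$, and let $o_1=B\in\cf$ and
$o_2=(B,\dot w_0B)\in\cf^2$. For $r=1,2$ the map
$$j_r:C_r\times X\to\cf^r\times X,\qquad (g,x)\mapsto(go_r,gx),$$
is an open immersion. For a subvariety $Y\subset X$, let $Y^{(r)}$ be the
closure of $j_r(C_r\times Y)$. If $Y$ is $B$-stable, then
$$Y^{(1)}=\{(gB,x):g^{-1}x\in Y\}\simeq G\times_BY,\qquad
(Y^{(1)})^\alpha=(P_\alpha Y)^{(1)} .$$
Every $G$-stable subvariety of $\cf\times X$ has this form.

\begin{lem}\label{transfer}
The maps $\phi_1$ and $\phi_2$ are splittings of the kind considered in
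Section 4. A subvariety $Y$ is a centre of $\theta$ if and only if $Y^{(1)}$
is a centre of $\phi_1$. It is a centre of $\sigma$ if and only if $Y^{(2)}$
is a centre of $\phi_2$.
\end{lem}

\begin{proof}
Write $\mathbf s=\sum w_i\otimes u_i$ with dual bases. By nondegeneracy, for
each $u\in\St$ there is $v_u\in H^0(\cf,\cs)$ with
$\sum\Tr(v_uw_i)^pu_i=u$. Then
$$\phi_1(v_s\otimes s_-)=\phi_2(v_s\otimes v_{s_-}\otimes1)=\tau(ss_-)=1 .$$

The divisor of $\phi_1$ is $G$-stable and restricts to $\dv\theta$ on
$\{o_1\}\times X$. So its pull-back by $j_1$ is $C_1\times\dv\theta$. Hence on
$C_1\times X$ the map $\phi_1$ has the same centres as
$\Tr_{C_1}\boxtimes\theta$, where $\Tr_{C_1}$ is given by a volume form on the
affine space $C_1$. As $\Tr_{C_1}$ is surjective, $C_1\times Y$ is a centre
exactly when $Y$ is a centre of $\theta$. The same argument applies to
$\phi_2$ and $\sigma$.
\end{proof}

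\begin{prop}\label{compatible}
Every $B$-orbit closure $Y$ of maximal rank in $X$ is a centre of $\theta$.
\end{prop}

\begin{proof}
We use induction on the codimension of $Y$ in $GY$. If $Y=GY$, apply
Proposition~\ref{splitting}. Otherwise choose $P=P_\alpha$ with $PY\neq Y$. By
induction $Z=(PY)^{(1)}$ is a centre of $\phi_1$, and $Z=Z^\alpha$. The
divisor of $\phi_1|_Z$ is $G$-stable. By Lemma~\ref{typeU}, the only
$G$-stable prime divisor of $Z$ which dominates $\pi_\alpha(Z)$ is $Y^{(1)}$.
The map
$$Y^{(1)}=G\times_BY\longrightarrow G\times_PPY=\pi_\alpha(Z)$$
is generically bijective, so its degree $d$ is a power of $p$. If $m$ is the
multiplicity of $Y^{(1)}$ in the divisor of $\phi_1|_Z$, then $md=p-1$ by
Lemma~\ref{rankone}(2). Hence $d=1$ and $m=p-1$. So $Y^{(1)}$ is a centre, and
Lemma~\ref{transfer} applies.
\end{proof}

\section{Global $F$-regularity of $B$-orbit closures}

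The following theorem is our main result.

\begin{thm}\label{main}
Let $G/H$ be a quasi-split spherical homogeneous space in characteristic
$p>0$, satisfying \eqref{even}. Let $X$ be a projective embedding of $G/H$,
and let $Z\subset X$ be a $B$-orbit closure of maximal rank.
\begin{enumerate}
\item If $Z$ meets $G/H$, then $Z$ is globally $F$-regular.
\item If $X$ is toroidal, then $Z$ is globally $F$-regular. So is $f(Z)$, for
any morphism $f:X\to X'$ of projective varieties with $f_*\co_X=\co_{X'}$.
\end{enumerate}
\end{thm}

We begin with a local statement, which does not require stability under $B$.

\begin{prop}\label{local}
Let $X$ be projective and toroidal. Then every centre $Z$ of $\sigma$ is
strongly $F$-regular.
\end{prop}

\begin{proof}
Let $X_1=\overline{GZ}$, and let $O$ be its open $G$-orbit. By
Proposition~\ref{splitting}, $X_1$ is normal and $\phi_2$ restricts to
$\cf^2\times X_1$. Let $E$ be the restriction to $X_1$ of the divisor of
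Lemma~\ref{boundary}. Let $\Omega\subset\cf^2\times X_1$ be the set where
$\mathbf s_1\mathbf s_2\ne0$. We check the conditions of
Proposition~\ref{criterion}.

Condition (1) holds because $E$ is $G$-stable, and (2) holds because $\St$
generates $\cl$. The restriction of $\tau$ to $O$ is nonzero and has a
$G$-stable divisor, which must be zero. So the restriction of $\phi_2$ to the
smooth variety $\Omega\cap(\cf^2\times O)$ has zero divisor, and has no proper
centre. This gives (3).

Since $Z$ meets $O$, the centre $Z^{(2)}$ is not contained in $\cf^2\times E$.
Hence it is strongly $F$-regular. It contains $C_2\times Z$ as an open subset,
and $C_2$ is an affine space. So $Z$ is strongly $F$-regular.
\end{proof}

\begin{lem}\label{global}
Let $X$ be projective and toroidal, let $Z$ be a centre of $\theta$, and let
$f$ be as in Theorem~\ref{main}(2). Then $f_*\co_Z=\co_{f(Z)}$, and both $Z$
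and $f(Z)$ are globally $F$-regular.
\end{lem}

\begin{proof}
Take $E$ as in Lemma~\ref{boundary}, for $X_1=\overline{GZ}$. Its support is
compatible with $\theta$ and does not contain $Z$. By Lemma~\ref{along}, $Z$
is a centre of a stable $\cl^{n_e}(E)$-splitting of $X$ for $e\gg0$. This line
bundle is ample for $e\gg0$. As $Z$ is strongly $F$-regular by
Proposition~\ref{local}, the claims follow from Proposition~\ref{facts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (2) follows from Proposition~\ref{compatible} and Lemma~\ref{global}. For
(1), choose a projective toroidal embedding $\widehat X$ with a birational
morphism $f:\widehat X\to X$, as in Section~\ref{toroidal}. Then
$f_*\co_{\widehat X}=\co_X$, since $X$ is normal. Apply (2) to the closure of
$Z\cap G/H$ in $\widehat X$.
\end{proof}

Note that Lemma~\ref{global} also applies to every component of an
intersection of orbit closures of maximal rank.

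\subsection{Richardson varieties}

\begin{thm}\label{richardson}
In Theorem~\ref{main}(2), assume that all $B$-orbit closures in $X$ have
maximal rank. Then for every centre $Z$ of $\sigma$, both $Z$ and $f(Z)$ are
globally $F$-regular.
\end{thm}

\begin{proof}
Let $Y=\overline{BZ}$. It is a centre of $\theta$. So it is normal and
$f_*\co_Y=\co_{f(Y)}$, by Lemma~\ref{global}. Let $E$ be the divisor of a
$B$-eigensection of a very ample linearized line bundle on $Y$. Its components
are $B$-orbit closures, hence centres of $\sigma$. It does not contain $Z$,
because $BZ$ is dense in $Y$. By Lemma~\ref{along}, $Z$ is a centre of a
stable $\co_Y(E)$-splitting of $Y$. Now use Propositions~\ref{local}
and~\ref{facts}.
\end{proof}

Let $X'$ be a projective $G\times G$-equivariant embedding of a reductive
group $G$. There is an equivariant birational morphism $f:X\to X'$ from a
projective embedding $X$ which maps to the wonderful compactification of the
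adjoint group \cite[Sect.~8.1]{HT1}. Such an $X$ is toroidal. Consider a
component of the intersection of a $B\times B$-orbit closure and a
$B^-\times B^-$-orbit closure in $X$. Following \cite{P}, we call its image in
$X'$ a \emph{projected Richardson variety}. Every $B\times B$-orbit closure in
$X'$ is of this form.

\begin{cor}\label{group}
In any positive characteristic, every projected Richardson variety in a
projective embedding of a reductive group is globally $F$-regular.
\end{cor}

\begin{proof}
By \cite[Prop.~5.2]{HT1}, each $G\times G$-orbit in $X$ has a base point $h$
whose stabilizer has a maximal torus in $T\times T$, and each $B\times B$-orbit
in it contains a point $(\dot v,\dot w)h$ with $\dot v,\dot w\in N_G(T)$. The
stabilizer of this point in $B\times B$ contains a maximal torus of its
stabilizer in $G\times G$. So all these $B\times B$-orbits have the same rank,
and Theorem~\ref{richardson} applies to $X$.

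The longest Weyl group element exchanges $s$ and $s_-$ up to scalars, and
therefore fixes $\sigma$. Hence the $B^-\times B^-$-orbit closures are centres
of $\sigma$ as well, and so are the components of the intersections.
\end{proof}

\subsection{Applications}

\begin{cor}\label{applications}
Let $G/H$ be as in Theorem~\ref{main}, and let $Z$ be a $B$-orbit closure of
maximal rank in an arbitrary embedding $X$. Assume that $Z$ meets $G/H$ or
that $X$ is toroidal. Then $Z$ is strongly $F$-regular, and hence normal and
Cohen--Macaulay. If $X$ is projective, then $H^i(Z,\cm)=0$ for all $i>0$ and
all nef line bundles $\cm$ on $Z$.
\end{cor}

\begin{proof}
By Sumihiro's theorem, $X$ is covered by $G$-stable open subsets, each of
which is open in a projective embedding. If $X$ is toroidal, these projective
embeddings may be taken toroidal, by Section~\ref{toroidal}. So the first
claim follows from Theorem~\ref{main}. The second follows from
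\cite[Cor.~4.3]{S}.
\end{proof}

\begin{remark}\label{limits}
(1) The rank condition cannot be dropped from Theorem~\ref{main}. The following
example is taken from \cite{B1}. For $p\neq2$, the variety
$X\subset\mathbb P^5$ of singular symmetric $3\times3$ matrices is an
embedding of a quasi-split space for $GL_3$. Its $B$-stable divisor $a_{11}=0$
is the cubic
$$a_{12}^2a_{33}-2a_{12}a_{13}a_{23}+a_{13}^2a_{22}=0$$
in $\mathbb P^4$. This is singular along its divisor $a_{12}=a_{13}=0$, so it
is not normal.

(2) If $G/H$ is not quasi-split, there need not be a $B$-canonical splitting
compatible with all orbit closures of maximal rank. Let $G=GL_n$ with $n\ge4$,
and let $V_\bullet$ be the flag fixed by $B$. Let $X$ be the homogeneous space
of pairs $(\ell,W)$, where $\ell$ is a line and $W\not\supset\ell$ is a
hyperplane. The $B$-orbit closures
$$Y_1=\{\ell\subset V_2\},\qquad Y_2=\{V_{n-2}\subset W\}$$
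are disjoint. In homogeneous coordinates $a_i$ for $\ell$ and $c_i$ for $W$,
they carry the $B$-eigenfunctions $a_2c_1/\sum a_ic_i$ and
$a_nc_{n-1}/\sum a_ic_i$. So both have rank $1=\rk X$.

A $B$-canonical splitting is the image of $s\otimes s_-$ under a $G'$-linear
map $\St\otimes\St\to H^0(X,\omega^{1-p})$, by \cite[Lem.~4.1.6]{BK} and
Frobenius reciprocity. This map is a section of
$\cs\boxtimes\cs\boxtimes\omega^{1-p}$. It defines a splitting $\phi_2$ of
$\cf^2\times X$ to which the proof of Lemma~\ref{transfer} applies. If $Y_1$
and $Y_2$ were compatibly split, then $Y_1^{(2)}$ and $Y_2^{(2)}$ would be
disjoint centres mapping onto $X$. This contradicts Lemma~\ref{smallest}.
\end{remark}

\section{The characteristic 0 case}

Now let $k$ have characteristic zero. A projective variety is of
\emph{globally $F$-regular type} if it has a model over a finitely generated
subring $R\subset k$ whose closed fibres are globally $F$-regular. A normal
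projective variety $Z$ is of \emph{Fano type} if there is an effective
$\mathbb Q$-divisor $\Delta$ such that $(Z,\Delta)$ is Kawamata log terminal
(klt) and $-(K_Z+\Delta)$ is ample. A normal projective variety which is the
image of a variety of Fano type is again of Fano type \cite[Sect.~5]{FG}.
For Richardson varieties in flag varieties, Frobenius splitting was used to
prove this property by Kumar and Schwede \cite{KS}.

\begin{thm}\label{char0}
Let $X$ be a projective toroidal embedding of a quasi-split space in
characteristic zero, and let $Z\subset X$ be a $B$-orbit closure of maximal
rank. Let $f:X\to X'$ be a morphism of projective varieties with
$f_*\co_X=\co_{X'}$. Then $f(Z)$ is of globally $F$-regular type and of Fano
type.
\end{thm}

\begin{proof}
Put $X_1=GZ$, and take $E$ as in Lemma~\ref{boundary}. Choose a point in each
of the finitely many $B$-orbits of $X$. For each orbit closure $Y$, choose an
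equivariant projective resolution
$$\mu:\widehat Y\to Y^{(1)}=G\times_BY\subset\cf\times X$$
which is an isomorphism over the open $G$-orbit, such that the complement of
this orbit in $\widehat Y$ is a simple normal crossing divisor. We call this
divisor the boundary.

Spread out these data and $f$ over a finitely generated ring $R$ containing
$\frac12$. After localizing $R$, the following hold in all geometric fibres.
The variety $X$ is normal, the orbits of the chosen points cover it, and their
closures are the fibres of the models of the $Y$. The dimensions, ranks,
inclusions and normality of the $Y$ are unchanged. So are the operations
$Y\mapsto P_\alpha Y$, the integers $m_D$ and the properties of $E$, $f$ and
the resolutions. The stabilizer $B_x$ is a smooth subgroup of $T$. Thus each
fibre is a toroidal embedding of a quasi-split space, in which $Z$ has maximal
rank. By Theorem~\ref{main}, $f(Z)$ is of globally $F$-regular type. In
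particular it is normal.

Now fix one geometric fibre, of characteristic $p>0$. Let $\Sigma$ be the set
of $B$-orbit closures $Y$ with $GY=X_1$ whose reduction is a centre of
$\theta$. It contains $Z$ and is stable under $Y\mapsto P_\alpha Y$, and its
members are normal. Let $N$ be the $\mathbb Q$-Cartier class
$\frac12(-K_\cf+\cd)$ on $\cf\times X$, so that $(p-1)N$ reduces to
$\cs\boxtimes\cl$.

Let $Y\in\Sigma$. On the reduction of $\widehat Y$, the map $\phi_1$ gives a
rational section of $\omega^{1-p}\otimes\mu^*(\cs\boxtimes\cl)^{-1}$. Its
divisor $(p-1)\widehat\Delta$ is $G$-stable, hence supported on the boundary.
The coefficients of $\widehat\Delta$ are at most $1$. Indeed, along a divisor
of multiplicity at least $p$ all values of $\phi_1$ on regular sections would
vanish, whereas $1$ is such a value. A component with coefficient $1$ is
compatible at its generic point, so its image under $\mu$ is a centre.
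Moreover, $\Delta=\mu_*\widehat\Delta$ is effective, and it has coefficient $1$
along each component of the pull-back of $E$, which we again call $E$.

Define $\widehat\Delta$ and $\Delta$ in characteristic zero by the same
coefficients. The class $K_{\widehat Y}+\widehat\Delta+\mu^*N$ is numerically
trivial, because its reduction is. As $\widehat Y$ is rational, it is
$\mathbb Q$-linearly trivial. Hence $K_{Y^{(1)}}+\Delta\sim_{\mathbb Q}-N$,
and the pull-back of $K_{Y^{(1)}}+\Delta$ is $K_{\widehat Y}+\widehat\Delta$.
So for small rational $\varepsilon>0$ the pair
\begin{equation}\label{pair}
(Y^{(1)},\ \Delta-\varepsilon E)
\end{equation}
is log canonical, and its anti-log-canonical class $N+\varepsilon E$ is ample.
If $Y^{(1)}$ carries any klt pair, then a convex combination of that pair with
\eqref{pair}, close to the latter, shows that $Y^{(1)}$ is of Fano type.

The smallest centre of $\phi_1$ with image $X_1$ is $G$-stable, by uniqueness.
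So it is the reduction of $Y_0^{(1)}$ for some $Y_0\in\Sigma$. For $Y=Y_0$,
each component of $\widehat\Delta$ with coefficient $1$ maps to a proper
$G$-stable subvariety of $X_1$, and hence into $E$. So \eqref{pair} is klt, and
$Y_0^{(1)}$ is of Fano type.

Suppose that $Y\in\Sigma$ and that $Y^{(1)}$ is of Fano type. Its image
$\pi_\alpha(Y^{(1)})$ is normal, and hence of Fano type. The
$\mathbb P^1$-bundle $(P_\alpha Y)^{(1)}$ over this image therefore carries a
klt pair, and so it is of Fano type too. By Lemma~\ref{smallest} and
induction, $Z^{(1)}$ is of Fano type. The same then holds for the general
fibre $Z$ of $Z^{(1)}\to\cf$, and for its normal image $f(Z)$.
\end{proof}

\begin{cor}
In characteristic zero, the following varieties are of Fano type. In
particular they have rational singularities and finitely generated Cox rings.
\begin{enumerate}
\item The closure of a $B$-orbit of maximal rank of a quasi-split space, in
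any projective embedding.
\item Any $B\times B$-orbit closure in a projective embedding of a reductive
group.
\end{enumerate}
\end{cor}

\begin{proof}
As in the proofs of Theorem~\ref{main} and Corollary~\ref{group}, these
varieties are of the form $f(Z)$ in Theorem~\ref{char0}. Finite generation
follows from \cite[Cor.~1.3.2]{BCHM}, applied to a small
$\mathbb Q$-factorialization.
\end{proof}

\end{document}
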